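\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtcolorbox{questionbox}{colback=gray!20,colframe=gray!20,boxrule=0pt,arc=0mm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathsf H_2}
\newcommand{\Ent}{\mathsf S}
\newcommand{\Lam}{\Lambda_{d,k}}
\newcommand{\Npar}{N_{\mathrm{par}}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{arctanh}
\title{Sharp Sampling Thresholds on the Boolean Cube\\for Every Model Dimension}
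\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider Gaussian regression in a known $m$-dimensional space of polynomials of degree at most $k$ on $\{-1,1\}^d$. Weinberger determined the worst-case sample size at which the parametric rate begins, within a factor $e^{O(k^{1/3})}$. At fixed confidence, his theorem requires $m\le\binom d{\lfloor k^{1/3}\rfloor}$ and $k/d\le q_0<1/2$. We remove both restrictions and keep the same precision. For all $d,k,m$, the threshold is $m\exp\{\Lam(m)+O(k^{1/3})\}$, where the explicit exponent $\Lam(m)$ decreases with $m$.

The proof bounds every eigenvalue of the low-degree concentration operator through an inequality for von Neumann entropy, and converts these bounds into control of the trace of the inverse empirical covariance. We also find the order of the correction that appears at intermediate confidence levels. As a consequence, the remainder $k^{1/3}$ in the regression threshold is optimal when the benchmark constant is large.
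\end{abstract}

{\small\noindent\textbf{Keywords:} minimax regression, uncertainty principle, Boolean cube, von Neumann entropy, barrier method.}

\section{Introduction}
Least squares with $m$ coefficients and $n$ observations eventually has error of order $m/n$. This regime can begin late if the functions in the model keep their energy on inputs that are seldom observed. For degree-$k$ models on the Boolean cube, Weinberger \cite{Wei26} showed that the worst delay is exponential in $k$. He identified its exponent for small models, where it does not depend on $m$.

The same exponent cannot govern large models. For the space of all polynomials of degree at most $k$, the delay is at most logarithmic in its dimension. What happens between these extremes was left open in \cite[Section~2.6]{Wei26}.

\begin{questionbox}
\textbf{Statistical question.} How does the worst-case sample size per coefficient decrease as the model grows to fill the low-degree space?
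\end{questionbox}

At fixed confidence, one poorly sampled direction matters little in a large model, because the permitted error is shared among $m$ directions. We therefore need to count the poorly sampled directions at every scale.

\begin{questionbox}
\textbf{Geometric question.} Given the probability of a set, what is the largest dimension of a low-degree space that can concentrate on it?
\end{questionbox}

\noindent\textbf{An illustrative example.}
Let $d$ be much larger than $k$. On half of the coordinates, take a polynomial of degree $k-R$ concentrated on a set of probability roughly $e^{-2(k-R)}$, as provided by \cite{Wei26}. Multiply it by all polynomials of degree $R$ in the other half. This gives about $d^R$ directions concentrated on the same set. Degree spent on dimension is thus unavailable for concentration. Our upper bound shows that no model escapes this tradeoff, and gives its form when $k$ is comparable to $d$.

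\subsection{Preliminaries}
We use the setting of \cite{Wei26}. Let $\mu_d$ be uniform on $\{-1,1\}^d$, and put $S_d=x_1+\dots+x_d$. The Walsh characters $\chi_S$ with $|S|\le k$ span a space $\cP_{d,k}$ of dimension $D_{d,k}$, with orthogonal projection $\Pi_k$. Logarithms are natural. Constants $c,C>0$ are universal unless a dependence is indicated.

\smallskip\noindent\textbf{Statistical setup.}
A known space $V\subseteq\cP_{d,k}$ has an orthonormal basis $\Phi=(\phi_1,\dots,\phi_m)^\top$. We observe $n$ independent inputs $X_i\sim\mu_d$ and the values $\theta^\top\Phi(X_i)$, corrupted by independent $N(0,\sigma^2)$ noise. The risk $\mathcal R^*_{n,\delta}(V)$ is the infimum over estimators of the supremum over $\theta\in\R^m$ of the $(1-\delta)$-quantile of $\|\widehat\theta-\theta\|_2^2$. Throughout, $0<\delta\le1/4$, $t=\log(1/\delta)$ and $A\ge16$.

\smallskip\noindent\textbf{Key definitions.}
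The threshold $\Npar=\Npar(d,k,m,A,\delta)$ is the least integer $N\ge1$ such that
\begin{equation}\label{eq:bench}
\mathcal R^*_{n,\delta}(V)\le A\sigma^2\,\frac{m+t}{n}
\end{equation}
for all $n\ge N$ and all $m$-dimensional $V\subseteq\cP_{d,k}$. A function $h$ has \emph{leakage at most $\rho$} from a set $E$ if $\E[h^2\1_{E^c}]\le\rho\E[h^2]$. Let $p_\rho(d,k,m)$ be the least value of $\mu_d(E)$ for which this holds throughout some $m$-dimensional subspace of $\cP_{d,k}$.

\smallskip\noindent\textbf{The exponent.}
Let $\HH$ be the binary entropy and $q=\min\{k/d,1/2\}$. Since $D_{d,k}\le e^{d\HH(q)}$, each $1\le m\le D_{d,k}$ determines $r\in[0,q]$ by $d\HH(r)=\log m$. Define
\[
\Lam(m)=d\left[\log2-\HH\!\left(\tfrac12-\sqrt{(q-r)(1-q-r)}\right)\right],
\qquad \Lam=\Lam(1).
\]
For $k\le d/2$, the number $\Lam$ is the exponent of \cite{Wei26}. If $k,R$ are fixed and $m=\binom dR$, then $\Lam(m)\to2(k-R)$ as $d\to\infty$.

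\subsection{Contributions}
\subsubsection{Sharp sample thresholds for every model dimension}
\begin{questionbox}
\begin{theorem}[Minimax sample threshold]\label{thm:main}
For all $1\le k\le d$ and $1\le m\le D_{d,k}$,
\[
e^{-C_Ak^{1/3}}\bigl(me^{\Lam(m)}+te^{\Lam}\1_{\{t\ge m\}}\bigr)
\le\Npar\le
e^{Ck^{1/3}}\bigl(me^{\Lam(m)}+te^{\Lam}\bigr).
\]
Least squares achieves the upper bound. In particular,
\[
\left|\log\frac{\Npar}{m}-\Lam(m)\right|\le C_{A,\delta}\,k^{1/3}.
\]
\end{theorem}
\end{questionbox}

The two sides match uniformly in the confidence when $t\le me^{\Lam(m)-\Lam}$ or $t\ge m$.

\begin{remark}[Comparison]
If $k\le q_0d$ with $q_0<1/2$ and $m\le\binom d{\lfloor k^{1/3}\rfloor}$, then $\Lam(m)=\Lam-O_{q_0}(k^{1/3})$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.5]{Wei26}. For larger $m$ and fixed confidence, that paper gives the upper bounds $me^{\Lam+O(k^{1/3})}$ and $O(D_{d,k}\log m)$. For fixed $0<r<q<1/2$, ours is smaller than both by a factor exponential in $d$.
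\end{remark}

\subsubsection{Intermediate confidence and the order of the remainder}
In the remaining range of $t$, the term $te^{\Lam}$ needs a correction. We determine its order.

\begin{theorem}[The confidence term]\label{thm:window}
Fix $q_0\in(0,1/2)$. Let $1\le k\le q_0d$ and $1\le m\le D_{d,k}$, and put $\gamma=\min\{k,\log(A(m+t)/t)\}$. With $c,C$ depending only on $q_0$,
\[
te^{\Lam-Ck^{1/3}\gamma^{2/3}}\le\Npar\le
e^{Ck^{1/3}}\Bigl(me^{\Lam(m)}\1_{\{t<m\}}+te^{\Lam-ck^{1/3}\gamma^{2/3}}\Bigr).
\]
\end{theorem}

For example, take $m=D_{d,k}$ and $t=me^{-\Lam/2}$ with $k$ large. Then $\Lam(m)=O(\log k)$ and $\gamma\asymp k$, so $\Npar$ is exponentially smaller than $me^{\Lam(m)}+te^{\Lam}$. Hence the indicator in Theorem~\ref{thm:main} cannot be deleted.

The case $m\le t$, which includes $m=1$, addresses another question from \cite[Section~2.6]{Wei26}.

\begin{corollary}[Optimal order of the regression remainder]\label{cor:sharp}
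There is $A_0=A_0(q_0)$ such that, for $A\ge A_0$, $\log A\le k\le q_0d$ and feasible $m\le t$,
\[
\Lam-\log\frac{\Npar}{m+t}\ \asymp_{q_0}\ k^{1/3}(\log A)^{2/3}.
\]
\end{corollary}

\subsubsection{An uncertainty principle in every dimension}
\begin{questionbox}
\begin{theorem}[Subspace uncertainty]\label{thm:unc}
For all $\rho\in(0,1)$, $1\le k\le d$ and $1\le m\le D_{d,k}$,
\[
\left|\log\frac1{p_\rho(d,k,m)}-\Lam(m)\right|\le C_\rho k^{1/3}.
\]
\end{theorem}
\end{questionbox}

\subsubsection{A sampling criterion for an arbitrary model}
The step from geometry to regression does not use the cube.

\begin{theorem}[Sampling from a concentration profile]\label{thm:general}
Let $\Phi$ be a random vector with $\E[\Phi\Phi^\top]=I_m$. Suppose that $p_1,\dots,p_m\in(0,1]$ satisfy, for every event $E$ and every $j$,
\begin{equation}\label{eq:profile}
\Pp(E)<p_j\quad\Longrightarrow\quad
\E[\Phi\Phi^\top\1_E]\text{ has fewer than $j$ eigenvalues}\ge\tfrac14 .
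\end{equation}
Put $\Gamma=\sum_j1/p_j$. If $n\ge C(\Gamma\log(e/p_1)+t/p_1)$, then least squares with Gaussian noise has loss at most $16\sigma^2(m+t)/n$ with probability at least $1-e^{-t}$.
\end{theorem}

\subsection{Related work}
\noindent\textbf{Minimax regression.}
Mourtada \cite{Mou22} and El Hanchi, Maddison and Erdogdu \cite{EHE24} express minimax risks through the inverse empirical covariance. The closest work is \cite{Wei26}, from which we take the problem, the smooth window, the harmonic lift and the rare-set obstruction. For $k\le q_0d$, its Propositions~5.2 and~E.2 essentially contain the lower bound of Theorem~\ref{thm:main}. Our main contribution is the matching upper bound. We also make the construction uniform in $k/d$.

\smallskip\noindent\textbf{Empirical covariance bounds.}
The barrier method is due to Batson, Spielman and Srivastava \cite{BSS12}, and its random form to Srivastava and Vershynin \cite{SV13}. Our barrier increment is a variant of Yaskov's \cite[Lemma~4.1]{Yas14}. We precede it by a stage that uses concentration bounds of all ranks.

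\smallskip\noindent\textbf{Uncertainty and entropy.}
For a single function, the sharp entropy inequality is Samorodnitsky's \cite{Sam08}, the uncertainty boundary is due to Polyanskiy and Samorodnitsky \cite{PS19}, and the sharp moment bound to Kirshner and Samorodnitsky \cite{KS21}. Proposition~\ref{prop:entropy} extends the first of these to mixed states. Other inequalities involving von Neumann entropy appear in \cite{Bei21,RS23}. Mixed qubit states and harmonic subspaces also underlie the recent improvements of the MRRW coding bounds; see \cite{AG26,Bar26}. Our passage from entropy to norms adapts the argument of Gross \cite{Gro75} and the Stroock--Varopoulos inequality. The complex two-point method of Section~\ref{sec:leak} goes back to Beckner \cite{Bec75} and Weissler \cite{Wei79}.

\section{Technical overview}
\subsection{From the inverse covariance to minimax risk}
Write $M_n=\sum_{i\le n}\Phi(X_i)\Phi(X_i)^\top$, and let $G\sim N(0,I_m)$ be independent of the inputs. If $M_n$ is invertible, the loss of least squares has the conditional law of $\sigma^2G^\top M_n^{-1}G$. For lower bounds we use the following result, in the form of \cite[Theorem~2.1]{Wei26}.

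\begin{theorem}[\cite{EHE24}]\label{thm:EHE}
The risk $\mathcal R^*_{n,\delta}(V)$ is the $(1-\delta)$-quantile of $\sigma^2G^\top M_n^{-1}G$, where this variable is $+\infty$ for singular $M_n$.
\end{theorem}

For fixed $B\succeq0$, the Laurent--Massart bound \cite[Lemma~1]{LM00} gives
\begin{equation}\label{eq:LM}
\Pp\{G^\top BG>2\Tr B+6t\|B\|\}\le e^{-2t}.
\end{equation}
It therefore suffices to show $\Tr M_n^{-1}\lesssim(m+t)/n$ and $\lambda_{\min}(M_n)\gtrsim nt/(m+t)$. For $t\ll m$ this asks much less than the bound $M_n\succeq cnI_m$ used in \cite{Wei26}.

\subsection{Counting concentrated directions}
From $j$ directions concentrated on a set, a Schatten-norm maximization produces a mixed state whose mean degree barely exceeds $k$. An entropy inequality for this state bounds the probability of the set below by about $e^{-\Lam(j)}$ (Section~\ref{sec:entropy}). Each observation then reduces the trace of a ridge resolvent at a rate governed by $\sum_{j\le m}e^{\Lam(j)}$ (Section~\ref{sec:sampling}). This sum is at most $(2k+1)me^{\Lam(m)}$. Sections~\ref{sec:construct} and~\ref{sec:lower} give the matching lower bounds, and Section~\ref{sec:leak} treats small leakage.

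\subsection{Limitations and open questions}
For $me^{\Lam(m)-\Lam}<t<m$, we determine the correction to the exponent only up to a constant factor, and only for $k\le q_0d$. In this range the leading exponent remains open in general when $\log(m/t)$ is comparable to $k$. Corollary~\ref{cor:sharp} does not cover small values of $A$.

\section{From entropy to concentration eigenvalues}\label{sec:entropy}
\subsection{An entropy inequality for mixed states}
Put $I(z)=\log2-\HH((1-z)/2)$ and $J(u)=I(\sqrt u)$. The map $J$ is an increasing bijection from $[0,1]$ to $[0,\log2]$. For real $k\ge0$ and $0\le\eta\le d\log2$, let $q=\min\{k/d,1/2\}$, $\xi=1-2q$ and
\[
F(k,\eta)=dJ\Bigl(\bigl(J^{-1}(\log2-\eta/d)-\xi^2\bigr)_+\Bigr).
\]
Then $\Lam(m)=F(k,\log m)$. Also $F(k,0)=d\Psi(k/d)$, where $\Psi(x)=J(4x(1-x))$ for $x\le1/2$ and $\Psi(x)=\log2$ for $x\ge1/2$. Appendix~\ref{app:calc} proves the following facts.

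\begin{lemma}[The entropy surface]\label{lem:calc}
\textup{(i)} $\Psi$ is concave, and $0<\Psi'\le2$ on $[0,1/2)$.

\textup{(ii)} $F$ is nondecreasing and $2$-Lipschitz in $k$, and nonincreasing and $1$-Lipschitz in $\eta$. In particular, $\Lam(m)\le\Lam\le2k$, and $me^{\Lam(m)}$ is nondecreasing in $m$.

\textup{(iii)} The set $\mathcal K=\{(y,b,a)\in\R\times[0,\log2]^2:y^2+J^{-1}(b)\le J^{-1}(a)\}$ is convex. The function $F(k,\cdot)$ is concave on $[0,d\HH(q)]$, with derivative in $[-1,0)$ in the interior.
\end{lemma}

A \emph{state} is an operator $\varrho=\sum_i\pi_i\,\psi_i\otimes\psi_i$, where $\pi$ is a probability vector and the $\psi_i$ are real and orthonormal in $L_2(\mu_d)$. Let $\cN\chi_S=|S|\chi_S$. The entropy, density and mean degree of $\varrho$ are
\[
\Ent(\varrho)=-\sum_i\pi_i\log\pi_i,\qquad
\sum_i\pi_i\psi_i^2,\qquad
\sum_i\pi_i\langle\psi_i,\cN\psi_i\rangle .
\]

\begin{proposition}[Entropy inequality]\label{prop:entropy}
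If $\varrho$ has density $f$ and mean degree at most the real number $k$, then $\Ent(\varrho)\le d\HH(q)$ and $\E[f\log f]\le F(k,\Ent(\varrho))$.
\end{proposition}
\begin{proof}
Identify $L_2(\mu_d)$ with $(\R^2)^{\otimes d}$. Measuring $\varrho$ in the basis of normalized point masses gives a vector $Z$ with law $f\,d\mu_d$. Conditionally on the outcomes $Z_1,\dots,Z_{i-1}$, the reduced state of the $i$th factor has the form
\[
\varrho_i=\frac12\begin{pmatrix}1+z_i&y_i\\y_i&1-z_i\end{pmatrix},
\qquad \Ent(\varrho_i)=\log2-J(y_i^2+z_i^2).
\]
Here $z_i=\E[Z_i\mid Z_{<i}]$, so the classical chain rule gives $\E[f\log f]=\sum_i\E J(z_i^2)$. The mean degree is $\sum_i(1-\E y_i)/2$.

Next, $\Ent(\varrho)$ is the sum over $i$ of the conditional entropy of factor $i$ given the earlier factors. By strong subadditivity \cite{LR73}, measuring the conditioning system cannot decrease a conditional entropy. Hence $\Ent(\varrho)\le\sum_i\E\,\Ent(\varrho_i)$.

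Each point $(y_i,J(z_i^2),J(y_i^2+z_i^2))$ lies in $\mathcal K$, and so does the average over $i$ and $Z$. Its first coordinate is at least $1-2k/d$, and its third is at most $\log2-\Ent(\varrho)/d$. Therefore
\[
\xi^2+J^{-1}\bigl(\E[f\log f]/d\bigr)\le J^{-1}\bigl(\log2-\Ent(\varrho)/d\bigr),
\]
which gives both claims.
\end{proof}

\subsection{A bound for every eigenvalue}
\begin{proposition}[Weighted concentration]\label{prop:eig}
Let $1\le k\le d$, $1\le j\le D_{d,k}$, $0<s<1$ and $k'=k/(1-s^2)$. For every $g\ge0$ with $\E g=1$, the $j$th largest eigenvalue of $\Pi_kg^s\Pi_k$ is at most $\exp\{sF(k',\log j)\}$.
\end{proposition}
\begin{proof}
Put $q'=\min\{k'/d,1/2\}$ and fix $\eta\in(0,d\HH(q'))$. Let $\alpha=-\partial_\eta F(k',\eta)\in(0,1]$ and $P=1/(\alpha s)>1$.

\emph{Step 1: an extremal density.}
Choose $f\ge0$ with $\E f=1$ maximizing $\Tr(\Pi_kf^s\Pi_k)^P$, and call the maximum $\Theta$. Let $\lambda_i$ be the positive eigenvalues of $\Pi_kf^s\Pi_k$, with orthonormal eigenfunctions $\phi_i\in\cP_{d,k}$. Set $\pi_i=\lambda_i^P/\Theta$, and define the vector-valued function $u=(\sqrt{\pi_i/\lambda_i}\,\phi_i)_i$. For every density $g$, H\"older's inequality for Schatten norms gives
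\[
\E[g^s|u|^2]=\Theta^{-1}\Tr\bigl[(\Pi_kf^s\Pi_k)^{P-1}\,\Pi_kg^s\Pi_k\bigr]\le1,
\]
with equality at $g=f$. So $|u|^2$ has norm one in $L_{1/(1-s)}$, and the equality case of the scalar H\"older inequality forces $|u|^2=f^{1-s}$. The functions $\psi_i=f^{s/2}\phi_i/\sqrt{\lambda_i}$ are orthonormal. The state $\varrho=\sum_i\pi_i\psi_i\otimes\psi_i$ thus has density $f$.

\emph{Step 2: its mean degree.}
For Euclidean vectors $U,U'$, we claim that
\begin{equation}\label{eq:SV}
(1-s^2)|U-U'|^2\le\bigl\langle|U|^sU-|U'|^sU',\ |U|^{-s}U-|U'|^{-s}U'\bigr\rangle,
\end{equation}
with the continuous extension at zero. Indeed, let $|U|/|U'|=e^\tau$, and let $c$ be the cosine of the angle between the vectors. Then \eqref{eq:SV} reads $c(\cosh s\tau-1+s^2)\le s^2\cosh\tau$. This follows from $\cosh s\tau-1\le s^2(\cosh\tau-1)$.

Take $U=f^{s/2}u$, so that $|U|^sU=f^su$ and $|U|^{-s}U=u$. The bilinear form of $\cN$ is a positive multiple of the sum over edges of products of differences. Summing \eqref{eq:SV} over edges gives
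\[
(1-s^2)\sum_i\pi_i\langle\psi_i,\cN\psi_i\rangle
\le\sum_i\frac{\pi_i}{\lambda_i}\langle f^s\phi_i,\cN\phi_i\rangle
=\sum_i\pi_i\langle\phi_i,\cN\phi_i\rangle\le k.
\]
The equality holds because $\cN\phi_i\in\cP_{d,k}$. Hence $\varrho$ has mean degree at most $k'$.

\emph{Step 3: the value of the maximum.}
We have $\E[\psi_i^2f^{-s}\1_{\{f>0\}}]\le1/\lambda_i$, so Jensen's inequality gives $\log\lambda_i\le s\E[\psi_i^2\log f]$. By Proposition~\ref{prop:entropy} and the concavity of $F(k',\cdot)$,
\[
\alpha\log\Theta=\alpha\Ent(\varrho)+\frac1s\sum_i\pi_i\log\lambda_i
\le\alpha\Ent(\varrho)+\E[f\log f]\le\alpha\eta+F(k',\eta).
\]
The $j$th eigenvalue $\kappa$ of $\Pi_kg^s\Pi_k$ satisfies $j\kappa^P\le\Theta$. Thus $\log\kappa\le sF(k',\eta)+s\alpha(\eta-\log j)$. Finally, let $\eta\to\log j$.
\end{proof}

\begin{corollary}\label{cor:eig}
If $\Pi_k\1_E\Pi_k$ has at least $j$ eigenvalues $\ge\kappa>0$, then
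\[
\log\frac1{\mu_d(E)}\le\Lam(j)+\Bigl(\frac23+2\log\frac1\kappa\Bigr)k^{1/3}.
\]
\end{corollary}
\begin{proof}
Take $g=\1_E/\mu_d(E)$ and $s=k^{-1/3}/2$. Then $k'-k\le k^{1/3}/3$, and Lemma~\ref{lem:calc}(ii) applies.
\end{proof}

\section{From concentration eigenvalues to sampling}\label{sec:sampling}
Here $\Phi$, $p_j$ and $\Gamma$ are as in Theorem~\ref{thm:general}, and $M_n$ is a sum of $n$ independent copies of $\Phi\Phi^\top$. We use a standard drift bound. If adapted variables $\zeta_i\in[0,b]$ have conditional means at least $a$, then
\begin{equation}\label{eq:drift}
\Pp\Bigl\{\sum_{i\le n}\zeta_i<0.6\,na-2bt\Bigr\}\le e^{-2t}.
\end{equation}
This is Markov's inequality for $\exp(-\sum_i\zeta_i/b)$, together with $e^{-x}\le1-0.6x$ on $[0,1]$.

\subsection{Reducing the trace of the resolvent}
\begin{lemma}[Ridge stage]\label{lem:ridge}
Let $\beta>0$, $y\ge8t$ and $\lambda=y/\beta$. Suppose that $y\ge m$ or $n\ge3m/\beta+3\Gamma\log(em/y)$. Then $\Tr(M_n+\lambda I_m)^{-1}\le\beta$ with probability at least $1-e^{-2t}$.
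\end{lemma}
\begin{proof}
The case $y\ge m$ is immediate, so assume $y<m$.

\emph{Step 1: the effect of one observation.}
For fixed $B\succ0$, put $Q=\E[\Phi\Phi^\top/(1+\Phi^\top B\Phi)]$. The event $\{\Phi^\top B\Phi>\Tr B/p_j\}$ has probability less than $p_j$. By \eqref{eq:profile} and the min--max principle, the $j$th smallest eigenvalue of $Q$ is at least $\frac34(1+\Tr B/p_j)^{-1}$. Cauchy--Schwarz now gives
\begin{equation}\label{eq:decrement}
\E\frac{\Phi^\top B^2\Phi}{1+\Phi^\top B\Phi}=\Tr(BQB)
\ge\frac{(\Tr B)^2}{\Tr Q^{-1}}\ge\frac34\cdot\frac{(\Tr B)^2}{m+\Gamma\Tr B}.
\end{equation}

\emph{Step 2: iteration.}
Let $Y_i=\lambda\Tr(M_i+\lambda I_m)^{-1}$, so that $Y_0=m$. Put $\varphi(x)=m\lambda/x^2+\Gamma/x$. By the Sherman--Morrison formula and \eqref{eq:decrement}, $Y_{i-1}-Y_i$ lies in $[0,1]$ and has conditional mean at least $3/(4\varphi(Y_{i-1}))$. The case $i=1$ shows that $\varphi(y)\ge\varphi(m)\ge3/4$.

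Set $\zeta_i=\varphi(Y_{i-1})(Y_{i-1}-Y_i)$ if $Y_{i-1}>y$, and $\zeta_i=\varphi(y)$ otherwise. Apply \eqref{eq:drift} with $a=3/4$ and $b=\varphi(y)$. With probability at least $1-e^{-2t}$,
\[
\sum_i\zeta_i\ge0.45\,n-\tfrac14(m/\beta+\Gamma)>m/\beta+\Gamma\log(m/y)\ge\int_y^m\varphi(x)\,dx.
\]
If $Y_n>y$, the sum is at most this integral, because $\varphi$ decreases. Hence $Y_n\le y$.
\end{proof}

\subsection{Removing the ridge}
Suppose that $p,\rho\in(0,1]$ satisfy
\begin{equation}\label{eq:leak}
\Pp(E)<p\quad\Longrightarrow\quad\E[\Phi\Phi^\top\1_{E^c}]\succeq\rho I_m.
\end{equation}
By \eqref{eq:profile}, one admissible pair is $(p_1,3/4)$.

\begin{lemma}[Barrier stage]\label{lem:barrier}
Fix $M\succeq0$ and $\lambda>0$ with $\Tr(M+\lambda I_m)^{-1}\le\beta$. With probability at least $1-e^{-2t}$, there is a number
\[
l\ge-\lambda+\frac{0.6\,n\rho}{1+3\beta/p}-\frac t\beta
\]
such that $M+M_n\succ lI_m$ and $\Tr(M+M_n-lI_m)^{-1}\le\beta$.
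\end{lemma}
\begin{proof}
Start from $l=-\lambda$. Suppose that $B=(M+M_i-lI_m)^{-1}\succ0$ has trace at most $\beta$. For the next feature vector $\Phi$, put
\[
v_1=\Phi^\top B\Phi,\qquad v_2=\frac{\Phi^\top B^2\Phi}{\Tr B^2},\qquad
\zeta=\frac{v_2}{1+v_1+2\beta v_2}\le\frac1{2\beta},
\]
and raise $l$ by $\zeta$. The shifted resolvent $B'=(B^{-1}-\zeta I_m)^{-1}$ commutes with $B$, and $B\preceq B'\preceq B/(1-\beta\zeta)$. So the shift raises the trace by at most $\zeta\Tr B^2/(1-\beta\zeta)$. Adding $\Phi\Phi^\top$ then lowers it by at least $(1-\beta\zeta)v_2\Tr B^2/(1+v_1)$. Since
\[
\zeta(1+v_1)=(1-2\beta\zeta)v_2\le(1-\beta\zeta)^2v_2,
\]
the trace remains at most $\beta$.

The event $\{v_1+2\beta v_2>3\beta/p\}$ has conditional probability less than $p$. By \eqref{eq:leak}, the conditional mean of $\zeta$ is at least $\rho/(1+3\beta/p)$. Now apply \eqref{eq:drift}.
\end{proof}

\begin{proposition}[The two stages combined]\label{prop:two}
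Assume \eqref{eq:profile}, \eqref{eq:leak} and $A\rho(m+t)\ge864\,t$. If
\[
n\ge C\Bigl(\frac t{p\rho}+\1_{\{t<m\}}\,\Gamma\log\frac e{p\rho}\Bigr),
\]
then least squares has loss at most $A\sigma^2(m+t)/n$ with probability at least $1-e^{-t}$.
\end{proposition}
\begin{proof}
Set $\beta=A(m+t)/(3n)$, $y=\max\{8t,mp\rho/7\}$ and $\lambda=y/\beta$. The assumptions and $\Gamma\ge m$ give
\[
n\beta\rho\ge36y,\qquad n\ge\frac{108y}{p\rho},\qquad
\text{and either }y\ge m\text{ or }n\ge16\Gamma\log(em/y).
\]
Since $3m/\beta\le9n/16$, Lemma~\ref{lem:ridge} applies to the first $\lceil3n/4\rceil$ observations. Apply Lemma~\ref{lem:barrier} to the others, of which there are at least $n/5$. The first two inequalities above give $n\beta\rho\ge18y(1+3\beta/p)$, so
\[
\beta l\ge-y+2.16\,y-y/8\ge y.
\]
Thus $\Tr M_n^{-1}\le\beta$ and $\|M_n^{-1}\|\le\beta/(8t)$. By \eqref{eq:LM}, the loss is at most $3\beta\sigma^2$. The total failure probability is at most $3e^{-2t}\le e^{-t}$.
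\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
\begin{proof}
Take $(p,\rho)=(p_1,3/4)$. If $m\ge71t$, use Proposition~\ref{prop:two} with $A=16$. Otherwise apply Lemma~\ref{lem:barrier} with $M=0$, $\beta=p_1/30$ and $\lambda=m/\beta$. It gives
\[
\lambda_{\min}(M_n)\ge0.45\,n/1.1-30(m+t)/p_1\ge0.4\,n.
\]
Then \eqref{eq:LM} bounds the loss by $\sigma^2(5m+15t)/n$, with total failure probability at most $2e^{-2t}$.
\end{proof}

\section{Concentrated subspaces at every degree}\label{sec:construct}
We follow \cite[Sections~4 and~5]{Wei26}, but lengthen the window as $k/d$ approaches $1/2$.

Let $\cH_{d,R}$ consist of the homogeneous multilinear polynomials $f$ of degree $R\le d/2$ with $\sum_i\partial_if=0$. Its dimension is $m_R=\binom dR-\binom d{R-1}$. For $f\in\cH_{d,R}$ and any function $\varphi$,
\begin{equation}\label{eq:radial}
\E_{\mu_d}[f^2\varphi(S_d)]=\E_{\mu_d}[f^2]\ \E_{\mu_{d-2R}}[\varphi(S_{d-2R})].
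\end{equation}
See \cite[Corollary~3.9 and Theorem~3.10]{FM19} and \cite[Lemma~5.1]{Wei26}. We also use the Chernoff bound $\mu_d(S_d\ge u)\le e^{-dI(u_+/d)}$. For $0\le R\le k<d/2$, put
\[
\tau=2\sqrt{(k-R)(d-k-R)},\qquad \cE(R)=dI(\tau/d)=F(k,d\HH(R/d)).
\]

\subsection{One harmonic degree}
\begin{lemma}[Uniform harmonic lift]\label{lem:lift}
Let $0\le R<k<d/2$ and $\rho\in(0,1)$. There are a space $W\subseteq\cP_{d,k}$ of dimension $m_R$ and a number $u\le\tau$ such that every $h\in W$ has leakage at most $\rho$ from $\{S_d\ge u\}$, and
\[
dI(u_+/d)\ge\cE(R)-C_\rho k^{1/3}.
\]
Moreover, $u>0$ if $k-R\ge C_\rho$.
\end{lemma}
\begin{proof}
Put $D=d-2R$, $K=k-R$ and $\omega=1-2K/D\ge1/D$. Then $\tau=2\sqrt{K(D-K)}$.

\emph{Step 1: the window.}
The orthonormal Krawtchouk polynomials $e_i$ on $D$ bits satisfy $S_De_i=a_ie_{i+1}+a_{i-1}e_{i-1}$, where $a_i^2=(i+1)(D-i)$. Let
\[
L=\bigl\lfloor\min\{(K/\omega)^{1/3},\sqrt K\}\bigr\rfloor,\qquad b(x)=x^2(1-x)^2\1_{[0,1]}(x).
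\]
Define $w(S_D)=\sum_ic_ie_i$, where $c$ is the unit vector proportional to $b((i-K+L)/(L+1))$. Then $\deg w\le K$. The derivative $b'$ is Lipschitz and the normalizing factor has order $L^{-1/2}$. Hence the second differences of $c$ have $\ell_2$ norm at most $CL^{-2}$.

Only the weights with $K-L\le i\le K$ act on $c$. For these,
\[
|a_i^2-\tau^2/4|=|(i-K)(D-i-K)+D-i|\le D(L\omega+2).
\]
Since $\tau\asymp\sqrt{KD}$, comparing each $a_i$ with $\tau/2$ gives
\[
\|(S_D-\tau)w(S_D)\|_2\le C\sqrt{\frac DK}\Bigl(\frac K{L^2}+L\omega+1\Bigr)
\le C'\sqrt{\frac DK}\bigl(1+K^{1/3}\omega^{2/3}\bigr)=:\eps.
\]

\emph{Step 2: the lift.}
Take $u=\tau-\eps/\sqrt\rho$ and $W=\{f\,w(S_d):f\in\cH_{d,R}\}$. Chebyshev's inequality and \eqref{eq:radial} give the claims on leakage and dimension. Also $\eps/\tau\le CK^{-2/3}$, so $u>0$ for large $K$.

\emph{Step 3: the cost of lowering the cutoff.}
Since $I'=\artanh$, we have $\cE(R)-dI(u_+/d)\le\rho^{-1/2}\eps\artanh(\tau/D)$. If $\omega\ge1/2$, then $\artanh(\tau/D)\le C\sqrt{K/D}$, which suffices. If $\omega<1/2$, then $D<4K$ and $\artanh(\tau/D)\le\log(2/\omega)\le\log(8K)$. In this case
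\[
\eps\artanh(\tau/D)\le C\bigl(\log(8K)+K^{1/3}\omega^{2/3}\log(2/\omega)\bigr)\le C'K^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unc}}
\begin{proof}
The lower bound on $p_\rho$ is Corollary~\ref{cor:eig} with $j=m$ and $\kappa=1-\rho$.

For the upper bound, suppose first that $k<d/2$. We have $m_R\ge\binom dR/(R+1)$. For $R\ge1$, Stirling's formula gives $\binom dR\ge c\,e^{d\HH(R/d)}/\sqrt R$. Let $R_0$ be the largest integer in $[0,k-1]$ with $m_{R_0}\le m$. Lemma~\ref{lem:calc}(ii) yields $\cE(R_0)\ge F(k,\log m)-C\log(ek)$.

Since $\cE(R)=dJ((1-2R/d)^2-\xi^2)$, we have $|\cE'|\le4J'(1-\xi^2)\le C\log(ek)$. The last bound uses that either $\xi\ge1/2$ or $\xi\ge1/d>1/(4k)$. Thus $R=R_0+1$ satisfies
\[
\cE(R)\ge F(k,\log m)-C\log(ek).
\]
If $R=k$, then $\cE(R)=0$ and the trivial bound $p_\rho\le1$ suffices. Otherwise $m_R>m$, and Lemma~\ref{lem:lift} applies.

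If $k\ge d/2$ and $d\ge3$, repeat this argument with degree $\lfloor(d-1)/2\rfloor$. This lowers $F(k,\log m)$ by at most $2$, and the argument used only $m\le2^d$. For $d\le2$, use $p_\rho\le1$.
\end{proof}

\section{Rare sets and the sampling theorem}\label{sec:lower}
The next lemma is the obstruction of \cite[Proposition~E.2]{Wei26}, with the required leakage made explicit for all $m$ and $t$.

\begin{lemma}[Rare-set obstruction]\label{lem:obstruct}
For a universal $c\in(0,1)$, the following hold.

\textup{(i)} If $t\le m$ and $\rho=c/A$, then $\Npar\ge cm/p_\rho(d,k,m)$.

\textup{(ii)} If $\rho=ct/(A(m+t))$, then $\Npar\ge ct/p_\rho(d,k,1)$.
\end{lemma}
\begin{proof}
In each part let $E$ be an optimal set and $p=\mu_d(E)$. We apply Theorem~\ref{thm:EHE}.

\emph{Part (i).} Let $V$ be the concentrated space and $n\le m/(16p)$. By Markov's inequality, with probability at least $3/4$, at most $m/2$ inputs lie in $E$ and $\sum_{X_i\notin E}|\Phi(X_i)|^2\le8nm\rho$. On this event, let $P$ project onto the orthogonal complement of the vectors $\Phi(X_i)$ with $X_i\in E$. Its rank is at least $m/2$, and $\Tr PM_nP\le8nm\rho$.

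With conditional probability at least $1/2$, we have both $|PG|^2\ge c_1m$ and $G^\top PM_nPG\le32nm\rho$, where $c_1$ is universal. For small $c$, Cauchy--Schwarz then gives
\[
G^\top M_n^{-1}G\ge\frac{|PG|^4}{G^\top PM_nPG}\ge\frac{c_1^2m}{32n\rho}>\frac{A(m+t)}n.
\]
This has probability at least $3/8>\delta$, so \eqref{eq:bench} fails.

\emph{Part (ii).} The function $1+x_1$ shows that $p\le1/2$. Let $V$ contain a concentrated unit function $h=a^\top\Phi$, and let $n\le t/(16p)$. All inputs miss $E$ with probability at least $e^{-t/8}$. Given this, $a^\top M_na\le16n\rho$ with probability at least $7/8$. Independently, $(a^\top G)^2\ge c_2t$ with probability at least $e^{-t/2}$, for a universal $c_2$. Hence, with probability at least $\frac78e^{-5t/8}>\delta$,
\[
G^\top M_n^{-1}G\ge\frac{(a^\top G)^2}{a^\top M_na}\ge\frac{c_2t}{16n\rho}>\frac{A(m+t)}n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
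\begin{proof}
\emph{Step 1: upper bound.}
By Corollary~\ref{cor:eig} and interlacing, every $V\subseteq\cP_{d,k}$ satisfies \eqref{eq:profile} with $p_j=\exp\{-\Lam(j)-4k^{1/3}\}$. Lemma~\ref{lem:calc}(ii) gives $e^{\Lam(j)}\le e^{\Lam(m)}\min\{e^{2k},m/j\}$ for $j\le m$. Comparing the sum with an integral, we obtain
\begin{equation}\label{eq:Gamma}
\Gamma\le(2k+1)\,m\exp\{\Lam(m)+4k^{1/3}\}.
\end{equation}
Since $\log(e/p_1)\le7k$, Theorem~\ref{thm:general} gives the upper bound.

\emph{Step 2: lower bound.}
For $t<m$, combine Lemma~\ref{lem:obstruct}(i) with Theorem~\ref{thm:unc}. For $t\ge m$, use part (ii) instead. Here $\rho\ge c/(2A)$ and $te^{\Lam}\ge me^{\Lam(m)}$.

The final assertion follows from $e^{\Lam}\le me^{\Lam(m)}$.
\end{proof}

\section{Small leakage and sharpness of the remainder}\label{sec:leak}
Constants in this section may depend on $q_0$.

\begin{proposition}[The price of small leakage]\label{prop:leak}
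There are $c_0,c_1\in(0,1)$ and $C_0,C_1<\infty$ such that, for $k\le q_0d$ and $C_0\le\gamma\le c_0k$,
\[
c_1k^{1/3}\gamma^{2/3}\le\Lam-\log\frac1{p_{e^{-\gamma}}(d,k,1)}\le C_1k^{1/3}\gamma^{2/3}.
\]
The second inequality holds for all $1\le\gamma\le c_0k$.
\end{proposition}

\subsection{Reducing leakage with a Chebyshev factor}
\begin{proof}[Proof of the second inequality]
Put $\eps=(\gamma/k)^{1/3}$ and $\ell=\lceil3\gamma/\eps\rceil$. If $c_0$ is small, then $k$ is large and $\ell\le k/2$. Apply Lemma~\ref{lem:lift} with degree $k-\ell$, $R=0$ and $\rho=1/2$. We obtain a unit function $w$ and a cutoff $0<u\le2\sqrt{k(d-k)}$ with $dI(u/d)\ge\Lam-2\ell-Ck^{1/3}$.

Let $u'=u/\cosh\eps$ and $h=w\cdot\mathrm{Ch}_\ell(S_d/u')$, where $\mathrm{Ch}_\ell$ is the Chebyshev polynomial of degree $\ell$. Outside $E=\{|S_d|\ge u'\}$, the energy of $h$ is at most $1$. On $\{S_d\ge u\}$ it is at least $\frac12\cosh^2(\ell\eps)\ge e^\gamma$. Finally, $\mu_d(E)\le2e^{-dI(u'/d)}$ and
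\[
dI(u/d)-dI(u'/d)\le(u-u')\artanh(u/d)\le Ck\eps^2.
\]
Both $\ell$ and $k\eps^2$ are $O(k^{1/3}\gamma^{2/3})$.
\end{proof}

\subsection{A converse from complex noise}
Let $T_z\chi_S=z^{|S|}\chi_S$. For $0<s\le1/2$, put $a=2/(1+s)$ and $a'=2/(1-s)$. Let $\nu(z)$ be the norm of $T_z:L_a\to L_{a'}$ on complex functions of one bit. By Minkowski's inequality, the norm on $D$ bits is $\nu(z)^D$ \cite{Bec75}. Appendix~\ref{app:two} proves the following comparison.

\begin{lemma}[Gain off the real axis]\label{lem:complex}
If $b>0$, $\arg z=\vartheta$ and $|z|\le\min\{1,\exp(-b+s\sin^2\vartheta/400)\}$, then $\nu(z)\le\nu(e^{-b})$.
\end{lemma}

\begin{proof}[Proof of the first inequality in Proposition~\ref{prop:leak}]
\emph{Step 1: real noise.}
Put $q=k/d$ and $b=s\Psi'(q)/(1-s^2)$, so that $\Psi'(q_0)s\le b\le3s$. The supremum of $\E[g^s|h|^2]$ over densities $g$ is $\|h\|_{a'}^2$. Thus Proposition~\ref{prop:eig} and the concavity of $\Psi$ give, on $D$ bits,
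\[
\log\|\Pi_j\|_{a\to a'}\le2\log\|\Pi_j\|_{2\to a'}
\le sD\Psi\Bigl(\frac j{(1-s^2)D}\Bigr)\le sD\bigl(\Psi(q)-q\Psi'(q)\bigr)+bj.
\]
The operator $T_{e^{-b}}$ is a combination of $\Pi_0,\dots,\Pi_D$ with coefficients in $[0,e^{-bj}]$. Summing, taking $D$th roots and letting $D\to\infty$ gives $\log\nu(e^{-b})\le s(\Psi(q)-q\Psi'(q))$. Therefore
\begin{equation}\label{eq:real}
bk+d\log\nu(e^{-b})\le s\Lam+3ks^3.
\end{equation}

\emph{Step 2: a generating polynomial.}
Let $h\in\cP_{d,k}$ be a unit function with leakage at most $e^{-\gamma}$ from $E$. Put $\Delta=(\Lam+\log\mu_d(E))_+$. Let $\omega_j$ be the squared norm of the degree-$j$ part of $h\1_E$, and define $Q(w)=\sum_{j\le k}\omega_jw^{k-j}$. Then $\sum_{j>k}\omega_j\le e^{-\gamma}$, and $Q(w)\ge1-2e^{-\gamma}\ge1/2$ for real $w\ge1$.

H\"older's inequality gives $\|h\1_E\|_a^2\le\mu_d(E)^s$, so $|\sum_j\omega_jz^j|\le\mu_d(E)^s\nu(z)^d$. Hence
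\begin{equation}\label{eq:Q}
|Q(w)|\le e^{-\gamma}+|w|^k\mu_d(E)^s\nu(1/w)^d\qquad(|w|\ge1).
\end{equation}

\emph{Step 3: a contour.}
Let $c_2=\min\{\Psi'(q_0)/2,1/3200\}$, $\eps=c_2s$ and $w(\zeta)=\zeta\exp(b-\eps+\eps\zeta^2)$. At $\zeta=e^{i\vartheta}$,
\[
|w|=e^{b-2\eps\sin^2\vartheta}\ge1,\qquad
|\sin\arg w|=|\sin(\vartheta+\eps\sin2\vartheta)|\ge\tfrac12|\sin\vartheta|.
\]
So Lemma~\ref{lem:complex} applies to $z=1/w$. Together with \eqref{eq:real} and \eqref{eq:Q}, it gives
\[
\log|Q(w(e^{i\vartheta}))|\le\log2+s\Delta+3ks^3-\min\{\gamma,\,2\eps k\sin^2\vartheta\}.
\]

\emph{Step 4: harmonic measure.}
The point $\zeta_0=e^{\eps-b}$ satisfies $w(\zeta_0)\ge1$ and $1-\zeta_0\asymp s$. For a constant $B\ge1$, choose $s=(\gamma/(B^2k))^{1/3}$. If $c_0\le1/(8B)$, then $Bs\le1/2$. By the formula for the Poisson kernel, the arc $Bs\le\vartheta\le2Bs$ has harmonic measure at least $c/B$ from $\zeta_0$. On this arc the minimum above is at least $c_2\gamma$. Since $\log|Q\circ w|$ is subharmonic,
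\[
-\log4\le s\Delta+3\gamma/B^2-c_3\gamma/B,
\]
with $c_3\in(0,1)$ independent of $B$. Take $B=6/c_3$ and then $C_0$ large. This gives $s\Delta\ge c\gamma$, as required.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:window} and Corollary~\ref{cor:sharp}}
\begin{proof}
\emph{Step 1: lower bound.}
Write the leakage in Lemma~\ref{lem:obstruct}(ii) as $e^{-\gamma'}$. If $\gamma'\le c_0k$, then $1\le\gamma'\le C\gamma$ and Proposition~\ref{prop:leak} gives the claim. Otherwise $\gamma\ge ck$, and the claim follows from $\Npar\ge ct$ and $\Lam\le2k$.

\emph{Step 2: upper bound.}
Put $\gamma_1=c_4\gamma$, where $c_4=\min\{c_0,(c_1/2)^3\}$. If $\gamma_1\le\max\{C_0,\log864\}$, Theorem~\ref{thm:main} suffices. Otherwise, Proposition~\ref{prop:leak} gives \eqref{eq:leak} for every model, with
\[
\rho=e^{-\gamma_1},\qquad p=\exp\{-\Lam+c_1k^{1/3}\gamma_1^{2/3}\}.
\]
We have $A\rho(m+t)/t\ge e^{\gamma-\gamma_1}\ge864$. By the choice of $c_4$,
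\[
\log\frac1{p\rho}\le\Lam-\tfrac12c_1k^{1/3}\gamma_1^{2/3}\le2k.
\]
Proposition~\ref{prop:two} and \eqref{eq:Gamma} now prove the theorem.

\emph{Step 3: the corollary.}
Under its assumptions, $t\le m+t\le2t$ and $\log A\le\gamma\le\log(2A)$. For large $A_0$, the term $ck^{1/3}\gamma^{2/3}$ in the upper bound is at least twice the term $Ck^{1/3}$.
\end{proof}

\appendix
\section{The entropy surface}\label{app:calc}
\begin{proof}[Proof of Lemma~\ref{lem:calc}]
The series $J(u)=\sum_{j\ge1}u^j/(2j(2j-1))$ shows that $J',J''>0$. Also $J'(\tanh^2\vartheta)=\vartheta/(2\tanh\vartheta)$.

\emph{Step 1: first derivatives.}
With $\xi=1-2q=1/\cosh\vartheta$, we have $\Psi'(q)=4\xi J'(1-\xi^2)=2\vartheta/\sinh\vartheta$. This decreases from $2$ to $0$ on $[0,1/2]$, proving (i). Put $v=J^{-1}(\log2-\eta/d)$. Wherever $\xi^2<v<1$,
\[
\partial_kF=4\xi J'(v-\xi^2)\in[0,2],\qquad
\partial_\eta F=-\frac{J'(v-\xi^2)}{J'(v)}\in[-1,0).
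\]
Since $F$ is continuous and vanishes for $v\le\xi^2$, this proves (ii).

\emph{Step 2: convexity.}
At $u=\tanh^2\vartheta$, the derivative of $(J')^{-2}$ with respect to $u$ is $-2(\sinh2\vartheta-2\vartheta)/\vartheta^3$. Its power series shows that it decreases, so $(J')^{-2}$ is concave. In terms of $\lambda=J''/J'$, this says $(1/\lambda)'\le-2$.

Consider $g(y,b)=J(y^2+J^{-1}(b))$ on $\{|y|\le1,\ 0\le b\le J(1-y^2)\}$. This domain is convex by (i). In its interior, put $v=J^{-1}(b)$ and $u=y^2+v$. Then
\[
g_{yy}=J'(u)\bigl(2+4y^2\lambda(u)\bigr),\qquad
g_{yb}=\frac{2yJ'(u)\lambda(u)}{J'(v)},\qquad
g_{bb}=\frac{J'(u)(\lambda(u)-\lambda(v))}{J'(v)^2}.
\]
Thus $g_{yy}>0$, and the Hessian determinant is
\[
\frac{2J'(u)^2\lambda(u)\lambda(v)}{J'(v)^2}
\left(\frac1{\lambda(v)}-\frac1{\lambda(u)}-2(u-v)\right)\ge0.
\]
So $g$ is convex, and hence so is $\mathcal K=\{g(y,b)\le a\le\log2\}$. For $\eta\le d\HH(q)$, the number $F(k,\eta)/d$ is the largest $b$ with $(\xi,b,\log2-\eta/d)\in\mathcal K$. It is therefore concave in $\eta$.
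\end{proof}

\section{The complex two-point comparison}\label{app:two}
\begin{proof}[Proof of Lemma~\ref{lem:complex}]
\emph{Step 1: normalizing the extremizers.}
Let $f=f_0+f_1x$ attain $\nu(z)$. If $|f_1|>|f_0|$, replace $f$ by $x\bar f$. This preserves $|f|$ and adds $(1-|z|^2)(|f_1|^2-|f_0|^2)\ge0$ to $|T_zf|^2$. So we may take $f=1+v_1x$ with $|v_1|\le1$.

A function $g_0+g_1x$ has $|g_1|\le|g_0|$ exactly when its two values have nonnegative inner product in $\R^2$. This holds for $T_zf$, and therefore for its norming function $|T_zf|^{a'-2}\overline{T_zf}$. Hence, for some $|v_2|\le1$,
\[
\nu(z)=\frac{|1+zv_1v_2|}{\|1+v_1x\|_a\|1+v_2x\|_a}.
\]

\emph{Step 2: passing to larger real coefficients.}
Let $v=|v|e^{i\phi}$ with $|v|\le1$. Then
\[
\|1+vx\|_a^a=(1+|v|^2)^{a/2}\,\E(1+yx)^{a/2},\qquad y=\frac{2|v|\cos\phi}{1+|v|^2}.
\]
The expectation is a power series in $y^2$ whose nonconstant coefficients are negative. The first of them is $-s/(2(1+s)^2)\le-2s/9$. Consequently,
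\[
\|1+vx\|_a^a\ge\|1+|v|x\|_a^a+\tfrac29s|v|^2\sin^2\phi.
\]
On $[0,2]$, the derivative of $y\mapsto\|1+yx\|_a^a$ is at most $3y$. It follows that the real number $v^*=|v|(1+s\sin^2\phi/21)$ satisfies $\|1+v^*x\|_a\le\|1+vx\|_a$.

\emph{Step 3: comparing numerators.}
Let $\phi_1,\phi_2$ be the arguments of $v_1,v_2$, and put $\phi_3=\vartheta+\phi_1+\phi_2$. Since $|\sin\vartheta|\le\sum_i|\sin\phi_i|$, some $i$ has $\sin^2\phi_i\ge\sin^2\vartheta/9$. For $0\le y\le1$ we have $|1+ye^{i\phi_3}|\le1+y(1-\frac14\sin^2\phi_3)$. Thus
\[
|1+zv_1v_2|\le1+\frac{|z|\,v_1^*v_2^*\,(1-\frac14\sin^2\phi_3)}{\prod_{i=1}^2(1+s\sin^2\phi_i/21)}
\le1+|z|e^{-s\sin^2\vartheta/400}\,v_1^*v_2^*\le1+e^{-b}v_1^*v_2^*.
\]
The last expression is at most $\nu(e^{-b})\|1+v_1^*x\|_a\|1+v_2^*x\|_a$. Step 2 completes the proof.
\end{proof}
\end{document}
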